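# Well-posed and ill-posed time machines with the same light rays

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a smooth Lorentzian metric on $\mathbb R^4$ that is Minkowskian outside a compact set, contains closed timelike curves, and has a well-posed scalar wave equation: every smooth set of initial data has exactly one solution, and it is smooth. After a compactly supported conformal change, both existence and uniqueness fail. For both metrics almost every light ray escapes in both time directions, and lingering rays spread exponentially while their blueshift is subexponential. This solves a problem of Friedman and gives counterexamples to his existence and uniqueness conjectures. The proof uses microlocal estimates and duality, as does that of Morgan and Wunsch for rotating cosmic strings.

## 1. Introduction

### 1.1. The problem

Let $(\mathcal N,g)$ be a smooth asymptotically flat spacetime. Suppose it has a compact four-dimensional submanifold $\mathcal A$ such that $\mathcal P=\mathcal N\setminus J^+(\mathcal A)$ and $\mathcal F=\mathcal N\setminus J^-(\mathcal A)$ are globally hyperbolic, with Cauchy surfaces $S_-$ and $S_+$. Following his work with Morris [7], Friedman [6, §V] stated two conjectures.

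**Existence Conjecture.** If $(\mathcal N,g)$ is optically stable, then the massless wave equations have solutions on $\mathcal N$ for smooth data on $S_-$.

**Uniqueness Conjecture.** If all null geodesics outside a set of measure zero meet both $S_-$ and $S_+$, then solutions of the massless wave equations are determined by their data on $S_-$.

Optical stability is described in [6] as the condition that "the spreading of the rays overcomes the successive boosts". Friedman also recorded a more basic open problem:

> "For no asymptotically flat spacetime in 4-dimensions, in which CTCs are confined to a compact region, am I aware of a rigorous demonstration that finite-energy solutions to the scalar wave equation do exist for arbitrary initial data, or that solutions are unique."

Here CTC means closed timelike curve.

### 1.2. Previous results

The question goes back to the heuristic analysis in [8]. The best rigorous results I know are the following.

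- Friedman and Morris [7] proved existence and restricted uniqueness on static wormhole spacetimes, with data at past null infinity.
- For CTCs confined to a compact region, they proved uniqueness in exterior regions, conditional on existence. They also gave counterexamples when the hypotheses on light rays are dropped [7].
- Bachelot [1] proved existence and uniqueness theorems for a family of stationary axisymmetric spacetimes.
- Carinhas [3] proved existence on a Gott spacetime.
- Morgan and Wunsch [11] constructed semi-global, microlocally forward solutions on the rotating cosmic string.

In all these existence theorems the CTCs occupy a noncompact region. To my knowledge, Friedman's problem and both conjectures have remained open.

### 1.3. The new result

Write $\mathbb R^4=\mathbb R_T\times\mathbb R^3$. A *compact time machine* is a smooth time-oriented Lorentzian metric on $\mathbb R^4$ that has a CTC and is Minkowskian outside a compact set.

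Let $\mathcal A\subset\{|T|<T_0\}$ be a closed ball containing that compact set in its interior, and put $S_\pm=\{T=\pm T_0\}$. The sets $J^\pm(\mathcal A)$ are the same as in Minkowski space. Hence $\mathcal P$ and $\mathcal F$ are globally hyperbolic, with Cauchy surfaces $S_-$ and $S_+$. All closed causal curves lie in the compact set $J^+(\mathcal A)\cap J^-(\mathcal A)$.

A *solution* with given smooth Cauchy data on $S_-$ is a distribution $u$ on $\mathbb R^4$ with $\Box u=0$ that agrees for $T<-T_0$ with the Minkowski solution having those data.

A *ray* is an inextendible null geodesic. Fix a future timelike vector field $\nu$, equal to $\partial_T$ outside $\mathcal A$. The frequency of a ray with momentum covector $\Xi$ is $|\Xi(\nu)|$. We use two measures of blueshift.

- For a ray crossing $S_-$, let $B_{\max}$ be the supremum of its frequency divided by its frequency at $S_-$. This is a function on $S_-\times\mathbb S^2$.
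- For a point $o$ and a direction $\theta$ in the sky of the observer $\nu(o)$, let $B(o,\theta)$ be the frequency of the corresponding ray at $o$ divided by its frequency at $S_-$. Set $B=0$ if the ray misses $S_-$.

**Theorem.** *There are a compact time machine $g$ and a smooth function $\Omega>0$, equal to $1$ outside a compact set, with the following properties. Put $\tilde g=\Omega^2g$.*

**(a)** *For $g$, every smooth set of Cauchy data on $S_-$ has exactly one solution. It is smooth on $\mathbb R^4$. If the data have finite energy, it has finite energy on every slice $\{T=\mathrm{const}\}$.*

**(b)** *For $\tilde g$, there is a smooth solution with zero data on $S_-$ and nonzero data on $S_+$.*

**(c)** *For $\tilde g$, there are smooth compactly supported data on $S_-$ with no solution.*

**(d)** *For both metrics, almost every ray meets both $S_-$ and $S_+$.*

**(e)** *There is $b$ such that all closed causal curves lie in $\{T<b-1\}$ and $\{T>b-1\}$ is globally hyperbolic. For both metrics and every $N\ge1$,*
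$$
\int_{S_-\times\mathbb S^2}(B_{\max}^N-1)<\infty,\qquad
\sup_{T(o)<b}\ \int_{\mathbb S^2}B(o,\theta)^N\,d\theta<\infty. \tag{1.1}
$$

Part (a) solves Friedman's problem. Parts (b) and (d) disprove the Uniqueness Conjecture. Since $g$ and $\tilde g$ are conformal, no conformally invariant condition can characterize well-posedness of the scalar wave equation.

Parts (c) and (e) disprove the Existence Conjecture, with optical stability understood as described in [6]. Lemma 6.1 shows that each circuit of the machine spreads rays by a factor $e^{2\pi}$, while the accumulated boost is subexponential in the number of circuits. With $N=1$, the first bound in (1.1) controls the total energy of a gas of photons. With $N=4$, the second controls its energy density. Friedman refers to [7] for a longer formal definition of optical stability. I have not checked these estimates against that formulation. The other conclusions do not involve this notion.

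The examples satisfy no field equation or energy condition, and the conjectures require none (compare [9]). We treat only the scalar equation, which both conjectures include.

### 1.4. Method

Morgan and Wunsch [11] solve a wave equation without a time function in three steps. They add an absorbing term, prove microlocal commutator estimates adapted to a fibration, and apply the duality argument of Duistermaat and Hörmander [5]. Their absorbing term is placed far away, and rays escape to it.

In our spacetimes some rays never escape, and the absorption acts inside the machine. We choose a fibred metric for which differentiation along the fibre *produces* an absorbing term. The true wave equation then splits into two absorbing equations, and we solve both using an energy estimate and, as in [11], a microlocal commutator estimate and duality.

The metric resembles Misner space and Ori's core [12]. Gaining damping by commutation is familiar from the red-shift effect [4], and the regularity proof is modelled on radial point estimates [13]. For the counterexamples we cancel the damping by parametric resonance. We choose the solution first and the coefficients afterwards, as von Neumann and Wigner did [14].

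## 2. The model and its rays

Let $X=\mathbb R_t\times(\mathbb R/2\pi\mathbb Z)^2_{x,y}\times\mathbb R_z$. Fix $a>1$ and a smooth function $f(t)$, negative somewhere, such that
$$
|f|\le1,\qquad |f'|\le\tfrac1{10},\qquad f=1\text{ for }|t|\ge a,\qquad f'=0\text{ wherever }f=0. \tag{2.1}
$$
For a smooth function $m(t,x)>0$, put
$$
g_m=m^{1/2}\big(-2\,dt\,dx+f\,dx^2+m^{-1}dy^2+(dz-z\,dx)^2\big).
$$
We orient time by the null field $\partial_t$. Then $dx\ge0$ on future causal vectors. The $x$-circles on which $f+z^2<0$ are CTCs.

The tensor $G=|\det g_m|^{1/2}g_m^{-1}$ is given on $\Xi=\tau\,dt+\xi\,dx+\eta\,dy+\zeta\,dz$ by
$$
G(\Xi,\Xi)=2p=-f\tau^2-2\tau(\xi+z\zeta)+m\eta^2+\zeta^2 .
$$
Thus $\Box_{g_m}=m^{-1/2}P_m$, where
$$
P_m=\partial_iG^{ij}\partial_j=-\partial_tf\partial_t-2\partial_t\partial_x+m\partial_y^2-(z\partial_z+\partial_zz)\partial_t+\partial_z^2 .
$$
We write $P$ when $m$ is fixed. Transposes refer to the coordinate measure.

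We also use the *reduced model* $X^\flat$, obtained by deleting all terms in $z$ and $\zeta$. Its operator is
$$
P^\flat=-\partial_tf\partial_t-2\partial_t\partial_x+m\partial_y^2 .
$$
The two basic identities are
$$
\partial_z(P-\lambda\partial_t)=\big(P-(\lambda+2)\partial_t\big)\partial_z, \tag{2.2}
$$
$$
(Pu)|_{z=0}=(P^\flat-\partial_t)(u|_{z=0})+\partial_z^2u|_{z=0}. \tag{2.3}
$$

Set $s=t+z^2/2$. Then
$$
G(dt,dt)=-f,\qquad G(ds,ds)=-(f+z^2),\qquad G(ds+dx,ds+dx)=-(f+z^2+2).
$$
So $ds+dx$ is timelike everywhere, and $ds$ is timelike outside the compact set
$$
\mathcal C=\{f+z^2\le0\}\subset\{|t|<a,\ |z|\le1\}.
$$
Each of $t$, $s$ and $s+x$ increases strictly along future causal curves wherever its differential is timelike. Along curves we always lift $x$ to $\mathbb R$.

A null covector with $\tau=0$ has $\eta=\zeta=0$, and its ray is a $t$-line. Every other ray can be parametrized by $x$. A dot will denote the derivative $-\tau^{-1}H_p$, where $H_p$ is the Hamilton field, so that $\dot x=1$. With $n=-\eta/\tau$ and $q=-\zeta/\tau$, Hamilton's equations on $p=0$ give
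$$
\begin{gathered}
\dot t=\tfrac12(f+mn^2+q^2),\qquad \dot y=mn,\qquad \dot z=z+q,\\
\dot\tau/\tau=\tfrac12(-f'+m_tn^2),\qquad \dot\eta=0,\qquad \dot\zeta=-\zeta .
\end{gathered} \tag{2.4}
$$

**Lemma 2.1.** *Let $K$ be a compact subset of $X$ or $X^\flat$.*

1. *On a ray segment in $K$ along which $x$ changes by at most $1$, the Euclidean norm $|\Xi|$ changes by a uniformly bounded factor. If a ray stays in $K$ throughout its past, then $x\to-\infty$ along it. If it stays in $K$ throughout its future, then $x\to+\infty$.*
2. *For every $\varepsilon>0$ there are $\delta,\kappa,C>0$ such that*
$$
\Lambda=\big((f^2+\delta^2)\tau^2+\kappa^2\eta^2\big)^{1/2}
$$
*satisfies $|\dot\Lambda/\Lambda|\le\varepsilon+Cq^2$ at all null covectors over $K$ with $\tau\ne0$.*

*Proof.* (1) The field $H_p/H_p(s+x)$ is smooth on the nonzero null covectors and commutes with dilations. Over $K$ these covectors form a compact set modulo dilations. Hence $\log|\Xi|$ has bounded derivative with respect to $s+x$, and an orbit that stays over $K$ is complete in this parameter. Finally, $s$ is bounded on $K$.

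(2) Let $\Lambda_0^2=(f^2+\delta^2)\tau^2$. By (2.4),
$$
\frac{\dot\Lambda_0}{\Lambda_0}=-\frac{f'\delta^2}{2(f^2+\delta^2)}+O_\delta(n^2+q^2).
$$
The first term tends to zero uniformly as $\delta\to0$, because $f'$ has compact support and vanishes where $f$ does. Fix $\delta$ so that its modulus is at most $\varepsilon/2$. We have
$$
\frac{\dot\Lambda}{\Lambda}=\frac{\Lambda_0^2}{\Lambda^2}\,\frac{\dot\Lambda_0}{\Lambda_0},\qquad
\frac{\Lambda_0^2}{\Lambda^2}\,n^2\le\frac{1+\delta^2}{\kappa^2}.
$$
It remains to take $\kappa$ large. ∎

## 3. Solving the model equation

Fix $\beta>a+1$. Call a distribution on $\{s<\beta\}$ *forward* if it is supported in $\{t\ge-a\}$.

We use the standard pseudodifferential calculus and two results from [10].

- If $Q$ has real principal symbol and $Qu$ is smooth, then $\operatorname{WF}(u)$ lies in the characteristic set and is invariant under the Hamilton flow (Theorem 26.1.1).
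- If $c\ge0$ is a symbol of order $2\sigma$, then $\operatorname{Re}\langle\operatorname{Op}(c)u,u\rangle\ge-C\|u\|^2_{H^{\sigma-1/2}}$, with $C$ controlled by finitely many seminorms of $c$. This is the sharp Gårding inequality (Theorem 18.1.14).

**Proposition 3.1.** *Let $\lambda>0$. Let $Q$ be $P-\lambda\partial_t$ on $X$, or $P^\flat-\lambda\partial_t$ on $X^\flat$.*

1. *If $u$ is forward and $Qu$ is smooth, then $u$ is smooth.*
2. *Suppose $|m_t|\le\gamma m$, where $\gamma+\frac1{10}<2\lambda$. Then for every smooth forward $F$ there is exactly one forward $u$ with $Qu=F$.*

*Proof.* Fix $\beta'\in(a+1,\beta)$ and let $K=\{t\ge-a,\ s\le\beta'\}$, a compact set. It suffices to prove both assertions on $\{s<\beta'\}$. The solutions for different $\beta'$ then agree by uniqueness.

*Step 1: location of the singularities.* Let $\Gamma$ be the set of nonzero null covectors over $K$ whose rays stay in $K$ throughout their past. A past-directed ray can leave $K$ only by entering $\{t<-a\}$, where $u=0$. Hence over $\{s<\beta'\}$ we have $\operatorname{WF}(u)\subset\Gamma$.

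The set $\Gamma$ is closed and conic, so it is compact modulo dilations. It contains no point with $\tau=0$, since $t$-lines leave $K$. Thus $n$ and $q$ are bounded on $\Gamma$.

We claim that $\zeta=0$ on $\Gamma$. Otherwise, along some ray in $\Gamma$ we have $|\zeta|=ce^{|x|}$ as $x\to-\infty$, with $c>0$. Since $q$ is bounded, $|\tau|\ge c'e^{|x|}$ for some $c'>0$, and so $n\to0$. But then (2.4) gives $|\dot\tau/\tau|\le\frac1{20}+o(1)$, a contradiction.

*Step 2: regularity at $\Gamma$.* Since $K$ is compact, $u$ lies in some local Sobolev space on $\{s<\beta'\}$. We show that $u\in H^{\sigma-1/2}_{\rm loc}$ there implies $u\in H^\sigma_{\rm loc}$. This will prove (1).

Choose $\varepsilon>0$ with $4\varepsilon(|\sigma-\frac12|+1)\le\lambda/2$, and take $\Lambda$ from Lemma 2.1. Let $\beta''\in(a+1,\beta')$. Choose a smooth nonincreasing function $\chi(s)$, equal to $1$ for $s\le\beta''$ and to $0$ for $s\ge(\beta'+\beta'')/2$.

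On $\Gamma$ we have $q=0$, and $\dot s>0$ where $s\in\operatorname{supp}\chi'$. So on a conic neighbourhood of $\Gamma$,
$$
|\tau|\ge c|\Xi|,\qquad |\dot\Lambda/\Lambda|\le2\varepsilon,\qquad \dot\chi\le0 .
$$
Let $\psi$ be a real symbol of order zero supported in this neighbourhood, with compact base support. Take it to vanish for small $|\Xi|$ and to equal $1$ near $\Gamma$ for large $|\Xi|$. For $0\le h\le1$, put
$$
e_h=\chi\,\psi\,\Lambda^{\sigma-1/2}(1+h\Lambda)^{-1}.
$$
Let $A_h$ be a symmetric quantization of $\operatorname{sgn}(\tau)e_h^2$, and let $Z_h$ be a quantization of $|\tau|^{1/2}e_h$. We take their kernels to be supported in a fixed compact subset of $\{s<\beta'\}^2$.

For $h>0$ the operator $A_h$ has order $2\sigma-3$. This justifies, for $u\in H_{\rm loc}^{\sigma-1/2}$, the identity
$$
-\operatorname{Im}\langle Qu,A_hu\rangle=\Big\langle\Big(\tfrac i2[-P,A_h]+\tfrac\lambda2(A_hD_t+D_tA_h)\Big)u,u\Big\rangle. \tag{3.1}
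$$
Here $D_t=-i\partial_t$, and $P$ is replaced by $P^\flat$ in the reduced case. The operator on the right has principal symbol
$$
|\tau|(\lambda e_h^2-2e_h\dot e_h)=\tfrac\lambda2|\tau|e_h^2+c_h+r_h .
$$
The term $r_h$ contains the derivative of $\psi$, and $c_h\ge0$ by our choices. All these symbols are bounded in $S^{2\sigma}$, uniformly in $h$.

The left side of (3.1) is bounded because $Qu$ is smooth. The contribution of $r_h$ is bounded because it is microsupported away from $\operatorname{WF}(u)$. The contribution of $c_h$ is bounded below by the sharp Gårding inequality. The remainders have order $2\sigma-1$ and are controlled by the inductive hypothesis.

Hence $\|Z_hu\|_{L^2}$ stays bounded as $h\to0$, and $Z_0u\in L^2$. The operator $Z_0$ is elliptic of order $\sigma$ on $\Gamma\cap\{s<\beta''\}$. Since $\beta''$ was arbitrary, this completes the induction.

*Step 3: uniqueness.* We may take all functions to be real. For smooth $u$, put
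$$
J^i=G^{ij}(\partial_ju)\,u_t-\tfrac12\delta^i_t\,G(du,du).
$$
Direct computation gives $\operatorname{div}J=(Pu)u_t+\frac12f'u_t^2-\frac12m_tu_y^2$ and
$$
\begin{aligned}
E_s&:=-2\,ds(J)=(f+z^2)u_t^2+(u_z-zu_t)^2+mu_y^2,\\
E_t&:=-2\,dt(J)=fu_t^2+u_z^2+mu_y^2 .
\end{aligned}
$$
Therefore
$$
\operatorname{div}(-2e^{-\gamma s}J)+e^{-\gamma s}\big[\gamma E_s+(2\lambda+f')u_t^2-m_tu_y^2\big]=-2e^{-\gamma s}(Qu)u_t. \tag{3.2}
$$
Since $E_s\ge-u_t^2+mu_y^2$, the bracket is at least $c_0u_t^2$, where $c_0=2\lambda-\gamma-\frac1{10}>0$.

Suppose $u$ is forward and $Qu=0$. By (1), $u$ is smooth. Integrate (3.2) over $K$. The flux through $t=-a$ vanishes, and the flux through $s=\beta'$ is nonnegative. Thus $u_t=0$, and so $u=0$.

*Step 4: existence by duality.* The transpose $Q^{\mathsf t}$ is obtained by changing $\lambda$ to $-\lambda$. Apply (3.2) to $\varphi\in C_c^\infty(\{s<\beta'\})$, with $(\lambda,\gamma)$ replaced by $(-\lambda,-\gamma)$. The bracket is now at most $-c_0\varphi_t^2$. The outward flux through $t=-a$ is $-e^{\gamma s}E_t\le0$. Cauchy–Schwarz and the Poincaré inequality along $t$-lines give
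$$
\|\varphi\|_{L^2(K)}\le C\|\varphi_t\|_{L^2(K)}\le C'\|Q^{\mathsf t}\varphi\|_{L^2(K)} .
$$
So $(Q^{\mathsf t}\varphi)|_K\mapsto\int F\varphi$ is a well-defined bounded functional on a subspace of $L^2(K)$. By Hahn–Banach it is represented by some $u\in L^2(K)$. Extended by zero, $u$ is forward and solves $Qu=F$. ∎

We now remove the absorbing term.

**Proposition 3.2.** *Suppose $|m_t|\le m$. For every smooth forward $F$ there is exactly one forward $u$ with $Pu=F$, and it is smooth.*

*Proof.* Proposition 3.1 applies with $\gamma=1$ and $\lambda\in\{1,2\}$. It gives smooth forward solutions of
$$
(P-2\partial_t)w=\partial_zF,\qquad (P^\flat-\partial_t)u_0=(F-\partial_zw)|_{z=0}.
$$
The $z$-lines of $\{s<\beta\}$ are intervals containing $0$, so we may set $u=u_0+\int_0^zw\,dz'$. By (2.2), $\partial_z(Pu-F)=0$. By (2.3), $Pu-F$ vanishes at $z=0$. Hence $Pu=F$.

Now let $u$ be a forward distribution with $Pu=0$. Then $(P-2\partial_t)\partial_zu=0$, so $\partial_zu=0$. Thus $u$ is a forward distribution in $(t,x,y)$ with $(P^\flat-\partial_t)u=0$, and so $u=0$. ∎

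## 4. A well-posed compact time machine

Put $b=a+5$, and define compact sets
$$
\mathcal D=\{t\ge-b,\ s\le b\},\qquad \mathcal C'=\{|t|\le a,\ |z|\le2\}\subset\mathcal D .
$$
Embed $(\mathbb R/2\pi\mathbb Z)^2\times\{z^2<4b+1\}$ in $\mathbb R^3$ as a thickened torus, and set $T=s$. This identifies a neighbourhood of $\mathcal D$ with an open subset of $\mathbb R^4$.

A metric for which $dT$ is timelike is determined by its lapse, shift and spatial metric. These triples form a convex set, so such metrics can be patched with cutoff functions. Since $dT$ is timelike for $g_m$ outside $\mathcal C$, we obtain two smooth metrics on $\mathbb R^4$.

- The metric $g$ equals $g_m$ near $\mathcal D$ and is Minkowskian outside a compact set. For $g$, the form $dT$ is timelike outside $\mathcal C$.
- The auxiliary metric $g'$ equals $g$ outside a compact subset of the interior of $\mathcal C'$. For $g'$, the form $dT$ is timelike everywhere.

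The time orientations given by $T$ and $\partial_t$ agree, because $dT(\partial_t)=1$. So $g$ is a compact time machine. The metric $g'$ is globally hyperbolic, with the level sets of $T$ as Cauchy surfaces. Note that $g=g'$ for $T>a+2$.

On a globally hyperbolic spacetime the smooth Cauchy problem is uniquely solvable. A smooth compactly supported source has smooth retarded and advanced solutions, supported in its causal future and past respectively [2, Ch. 3]. Testing against advanced solutions gives the following fact, for $g'$ and for any metric conformal to it.

**(U)** *Let $O$ be open with $J^-(O)\subset O$. If a distribution on $O$ solves the wave equation and vanishes for $T\ll0$, then it vanishes on $O$.*

Let $\mathcal H=\{T<b\}$. For $-b\le c\le-a$, put $\mathcal D_c=\mathcal D\cap\mathcal H\cap\{t\ge c\}$. This set is closed in $\mathcal H$. Its boundary in $\mathcal H$ lies in $\{t=c\}$, where $t$ increases strictly along future causal curves. This gives a barrier property.

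**(B)** *For both $g$ and $g'$, a future causal curve in $\mathcal H$ cannot leave $\mathcal D_c$.*

In particular, (U) applies to $O=\mathcal H\setminus\mathcal D_{-a}$, where $g=g'$.

**Proposition 4.1.** *If $|m_t|\le m$, then $g$ has property (a) of the Theorem. In particular this holds for $m\equiv1$.*

*Proof.* Let $u'$ solve $\Box_{g'}u'=0$ with the given data. Then $\Box_gu'$ is smooth and supported in $\mathcal C'$. Proposition 3.2, with $\beta=b$, gives a smooth forward $w$ with $Pw=-m^{1/2}\Box_gu'$. It is supported in $\mathcal D_{-a}$, so it extends smoothly by zero to $\mathcal H$. The function $u=u'+w$ solves $\Box_gu=0$ on $\mathcal H$. Extend it to $\mathbb R^4$ by solving the ordinary Cauchy problem from $T=b-1$.

The difference $u-u'$ has compact support on every slice. So the energy statement follows from the usual energy estimate for $g'$.

If $u$ is a solution with zero data, then $u|_{\mathcal H}$ is supported in $\mathcal D_{-a}$ by (U). It vanishes by Proposition 3.2. Then $\Box_{g'}u=0$ on $\mathbb R^4$, and $u=0$ by (U). ∎

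## 5. A conformal change that destroys existence and uniqueness

On functions of $(t,x)$ alone, $P_m$ acts as
$$
L=-\partial_tf\partial_t-2\partial_t\partial_x-\partial_t .
$$
For $\Omega=\Omega(t,x)>0$, the product rule gives
$$
\Box_{\Omega^2g_m}u=\Omega^{-3}m^{-1/2}\Big(P_m-\frac{L\Omega}{\Omega}\Big)(\Omega u). \tag{5.1}
$$

We now fix $f$. Take $a$ large, and choose a smooth function $v(t)$ such that:

- $0\le v'\le\frac1{100}$;
- $v=-\sqrt2$ for $t\le1$, and $v=\sqrt2$ for $t\ge a$;
- $v=-1$ at exactly one point $t_1$, and $v=1$ at exactly one point $t_2$;
- $v'(t_1)=v'(t_2)=0$.

Then $f(t)=v(|t|)^2-1$ is smooth and even, and it satisfies (2.1).

**Lemma 5.1.** *For every large integer $k$ there are smooth real functions $U,M,\Omega$ of $(t,x)$, with $M,\Omega>0$, such that:*

1. *$LU=MU$, $U=0$ for $t\le t_1$, and $U(t,\cdot)\not\equiv0$ for each $t>t_1$.*
2. *$M(-t,-x)=M(t,x)$ and $|M_t|\le5M$.*
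3. *For $|t|\ge a$, $\Omega=1$ and $M$ is constant.*
4. *The function $m=k^{-2}(M-L\Omega/\Omega)$ is positive, and $|m_t|\le m/10$.*

*Proof.* Choose $\chi\in C_c^\infty((t_1,t_2))$ with $0\le\chi\le1$, equal to $1$ near $\{v=0\}$ and supported in $\{|v|\le\frac1{20}\}$. For $t>t_1$ define
$$
d=v'+\frac1{1+v},\qquad j=\chi d,\qquad \rho=-\frac{(1-\chi)d}{2v},
$$
$$
R=\exp\int_{t_2}^t\rho\,dt',\qquad \vartheta=x+\int_{t_2}^t\frac{dt'}{1+v},\qquad \alpha=k\vartheta .
$$
Here $\rho=0$ near $\{v=0\}$. Set
$$
h=\sin\alpha\,\exp\Big(-\frac j{4k}\sin2\alpha\Big),\qquad U=Rh,\qquad \Omega=\exp\Big(-\frac j{2k}\sin2\alpha\Big).
$$
These functions are $2\pi$-periodic in $x$.

*The equation for $t>t_1$.* In the coordinates $(t,\vartheta)$,
$$
L=-\partial_tf\partial_t-\partial_t-2v\,\partial_t\partial_\vartheta-\partial_\vartheta^2-d\,\partial_\vartheta .
$$
Since $2v\rho+d=j$, we get
$$
R^{-1}LR=-\partial_tf\partial_t-(1+2f\rho)\partial_t-2v\,\partial_t\partial_\vartheta-\partial_\vartheta^2-j\,\partial_\vartheta+\mu,
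$$
where $\mu=-(f\rho)'-\rho(f\rho+1)$.

Let $r$ denote any polynomial in $k^{-1}$, $\cos2\alpha$ and $\sin2\alpha$ whose coefficients are smooth functions of $t$, independent of $k$ and supported in $\operatorname{supp}\chi$. Then $r=O(1)$, and its first derivatives are $O(k)$.

Using $\cos\alpha\,(\cos2\alpha-1)=-\sin2\alpha\,\sin\alpha$, we find
$$
-h_{\vartheta\vartheta}-jh_\vartheta=\Big(k^2-2kj\sin2\alpha+\tfrac{j^2}2\cos2\alpha-\tfrac{j^2}4\cos^22\alpha\Big)h .
$$
In the same coordinates,
$$
h_t=-\frac{j'}{4k}\sin2\alpha\;h,\qquad
\sin2\alpha\;h_\vartheta=\Big(2k\cos^2\alpha-\tfrac j2\sin2\alpha\cos2\alpha\Big)h .
$$
So $h_t$, $h_{tt}$ and $h_{t\vartheta}$ all have the form $rh$. It follows that $LU=MU$ with
$$
M=k^2-2kj\sin2\alpha+\mu+r. \tag{5.2}
$$
Differentiating $\Omega$ gives
$$
L\Omega/\Omega=-2kj\sin2\alpha+r. \tag{5.3}
$$

*Extension across $t_1$.* Outside $\operatorname{supp}\chi$ we have
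$$
f\rho+1=(1+v)w,\qquad w:=\frac{1-(v-1)v'}{2v},\qquad (1+v)\rho=-\frac{1+(1+v)v'}{2v}.
$$
Hence
$$
\mu=-\big((1+v)w\big)'+w\,\frac{1+(1+v)v'}{2v}.
$$
This expression is smooth wherever $v\ne0$, and it equals $\frac18$ for $t\le1$ and for $t\ge a$. Use it to define $M=k^2+\mu$ on $0\le t\le t_1$, and put $\Omega=1$ there.

Set $U=0$ for $t\le t_1$. As $t\downarrow t_1$, each derivative of $U$ is $O(R(1+v)^{-N})$ for some $N$. Moreover,
$$
\frac{d}{dt}\log\big(R(1+v)^{-N}\big)=\frac{(1+v)\rho-Nv'}{1+v}=\frac{\frac12+o(1)}{1+v},
$$
and $\int dt/(1+v)$ diverges at $t_1$. So $R(1+v)^{-N}\to0$ for every $N$. Thus $U$ is smooth.

*Reflection and bounds.* Extend $M$ and $\Omega$ to $t<0$ by invariance under $(t,x)\mapsto(-t,-x)$. Both are constant near $t=0$, so the extensions are smooth. This gives (1) and (3).

From now on $\partial_t$ is again taken at fixed $x$. The reflection takes $L$ to $L^{\mathsf t}=L+2\partial_t$, and $\Omega_t/\Omega$ has the form $r$. So on both half-lines the terms of order $k$ in (5.2) and (5.3) cancel, and
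$$
m=1+O(k^{-2}),\qquad m_t=O(k^{-1}).
$$
This proves (4). Finally, $M>0$ for large $k$, and
$$
\frac{|M_t|}{M}\le\sup\frac{4j}{1+v}+O(k^{-1})\le4\Big(\frac1{100}+\frac{20}{19}\Big)\frac{20}{19}+O(k^{-1})<5 .
$$
This proves (2). ∎

Fix such a $k$, and let $g$ and $g'$ be the metrics of §4 for this $m$. Extend $\Omega$ from a neighbourhood of $\mathcal D$ to a positive smooth function on $\mathbb R^4$, equal to $1$ outside a compact set. Put $\tilde g=\Omega^2g$ and $\tilde g'=\Omega^2g'$.

**Proof of (a).** Apply Proposition 4.1 and Lemma 5.1(4). ∎

**Proof of (b).** By (5.1) and Lemma 5.1, the function
$$
u=\Omega^{-1}U(t,x)\cos ky
$$
solves $\Box_{\tilde g}u=0$ on $\mathcal D\cap\mathcal H$. It is supported in $\mathcal D_{-a}$, so it extends by zero to a smooth solution on $\mathcal H$. Extend it to $\mathbb R^4$ by solving the Cauchy problem from $T=b-1$.

This solution vanishes for $T\le-T_0$. It does not vanish identically on the globally hyperbolic region $\{T>a+2\}$. Hence its data on $S_+$ are nonzero. ∎

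**Proof of (c).** *The obstruction.* Let $W(t,x)=U(-t,-x)$. Then $(L^{\mathsf t}-M)W=0$, and $W=0$ for $t\ge-t_1$.

For $t<-a$, the equation $(L-M)Y=0$ is strictly hyperbolic with constant coefficients. Let $Y(t,x)$ be its solution with $Y=0$ and $Y_t=W$ at $t=-a-1$. Choose a smooth $\chi_0(t)$, equal to $0$ for $t\le-a-2$ and to $1$ for $t\ge-a-1$. The function $(L^{\mathsf t}-M)(\chi_0W)$ is supported in $-a-2\le t\le-a-1$. Green's formula gives
$$
\begin{aligned}
\iint Y\,(L^{\mathsf t}-M)(\chi_0W)\,dt\,dx
&=\int_{t=-a-1}(WY_t-YW_t-2YW_x+YW)\,dx\\
&=\int_{t=-a-1}W^2\,dx>0 .
\end{aligned} \tag{5.4}
$$

*The data.* The function $u_*=Y\cos ky$ solves $\Box_{\tilde g}u_*=0$ on $\mathcal D\cap\{t<-a\}$. Choose smooth cutoffs as follows:

- $\chi_1(t)$ equals $0$ for $t\le-a-4$ and $1$ for $t\ge-a-3$;
- $\chi_2(T)$ equals $1$ for $T\le b-1$ and $0$ for $T\ge b-\frac12$.

Then $F=\chi_2\Box_{\tilde g}(\chi_1u_*)$ extends by zero to an element of $C_c^\infty(\mathcal H)$. Let $u_{\rm ret}$ and $u_{\rm adv}$ be its retarded and advanced solutions for $\tilde g'$. The function $u'=u_{\rm ret}-u_{\rm adv}$ solves $\Box_{\tilde g'}u'=0$ and has smooth compactly supported data on $S_-$. We take these data.

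By (U), $u_{\rm ret}=\chi_1u_*$ on $\{T<b-1\}\setminus\mathcal D_{-a}$, where the right side is extended by zero. By (B), $u_{\rm adv}=0$ on $\mathcal D\cap\mathcal H\cap\{t>-a-3\}$.

*The contradiction.* Suppose $u$ is a solution for $\tilde g$ with these data. By (U), $u=u'$ on $\mathcal H\setminus\mathcal D_{-a}$. Hence
$$
u=u_*\quad\text{on }\{-a-3<t<-a,\ s<b-1\}.
$$
On $\{t>-a-3,\ s<b-1\}$, define the distribution
$$
\phi(t,x,z)=\frac1\pi\int_0^{2\pi}\Omega u\cos ky\,dy .
$$
Then $\phi=Y$ for $t<-a$. By (5.1) and the definition of $m$,
$$
(L-2z\partial_z\partial_t+\partial_z^2-M)\phi=0. \tag{5.5}
$$
Equivalently, $P_M(\phi\cos y)=0$. Applying (2.2) twice gives
$$
(P_M-4\partial_t)(\partial_z^2\phi\,\cos y)=0 .
$$
The distribution $\partial_z^2\phi\,\cos y$ vanishes for $t<-a$, so it extends to a forward solution on $\{s<b-1\}$. Apply Proposition 3.1 with $M$ in place of $m$, $\lambda=4$ and $\gamma=5$. It gives $\partial_z^2\phi=0$.

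So on $\{-a-3<t<a,\ |z|<1\}$ we can write $\phi=\phi_0(t,x)+z\phi_1(t,x)$. Equation (5.5) then gives $(L-M)\phi_0=0$, and $\phi_0=Y$ for $t<-a$. Testing this equation against the compactly supported function $\chi_0W$ shows that the left side of (5.4) is zero. This is a contradiction. ∎

## 6. Light rays

A conformal change only reparametrizes the null bicharacteristics. So it suffices to prove (d) and (e) for $g$. Recall that $|m_t|\le m/10$.

Over $\mathcal D$, the frequency is comparable to $|\Xi|$. The pair $(\sqrt m\,n,q)$ gives stereographic coordinates on the sphere of null directions, omitting only the direction $\tau=0$. The measure on that sphere is comparable to
$$
(1+n^2+q^2)^{-2}\,dn\,dq, \tag{6.1}
$$
uniformly over $\mathcal D$.

**Lemma 6.1.** *Consider ray segments in $\mathcal D$ along which $x$ increases by $\Delta$.*

1. *For every $\varepsilon>0$, the final frequency is at most $C_\varepsilon e^{\varepsilon\Delta}$ times the initial frequency.*
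2. *If $\Delta\ge2$, then $|q|\le Ce^{-9\Delta/10}$ at the final point.*
3. *The initial points and directions of those segments that start on $\{t=-b\}$ form a set of measure at most $Ce^{-\Delta}$.*

*Proof.* By Lemma 2.1(1) we may assume $\Delta\ge2$. Measure $x$ from the start of the segment. By (2.4), for every interval $I\subset[0,\Delta]$,
$$
\int_I(mn^2+q^2)\,dx\le4b+|I|,\qquad\text{and hence}\qquad \int_I|\dot\tau/\tau|\,dx\le\frac{|I|}{10}+C .
$$
The first bound gives points $x_0\in[0,1]$ and $x_1\in[\Delta-1,\Delta]$ at which $n^2+q^2\le C$. The second bound, together with $\dot\zeta=-\zeta$, gives $|q(x)|\le Ce^{-9x/10}$ for $x\ge x_0$. This proves (2).

It follows that $\int_{x_0}^{x_1}q^2\,dx\le C$. So Lemma 2.1(2) gives $\Lambda(x_1)\le C_\varepsilon e^{\varepsilon\Delta}\Lambda(x_0)$. At $x_0$ and $x_1$ the weight $\Lambda$ is comparable to $|\Xi|$, because $n$ and $q$ are bounded and $p=0$. Lemma 2.1(1) covers the two remaining intervals. This proves (1).

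For (3), note that the equations for $(t,y,n,q)$ do not involve $z$, while $\dot z=z+q$. Changing the initial value of $z$ by $c$ therefore changes the final value by $ce^\Delta$. On $\mathcal D$ we have $|z|\le2\sqrt b$. So for fixed initial $(x,y,n,q)$, the admissible initial values of $z$ have diameter at most $4\sqrt b\,e^{-\Delta}$. Now integrate, using (6.1). ∎

**Proof of (d).** Outside $\mathcal C'$, rays of $g$ are rays of $g'$. If one end of a ray eventually avoids $\mathcal C'$, then $T\to\pm\infty$ at that end. By (B), and because $T$ increases for $T>a+2$, a ray that leaves $\mathcal D$ never returns. So at each end, a ray either escapes with $T\to\pm\infty$ or stays in $\mathcal D$. In the second case $x$ is unbounded, by Lemma 2.1(1).

A ray that stays in $\mathcal D$ in the past has $\zeta=0$ there, by Lemma 6.1(2). The null covectors on such rays lie in countably many images of the hypersurface $\{\zeta=0\}$ under the geodesic flow. They form a set of measure zero.

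Every other ray comes from $S_-$, and it can enter $\mathcal D$ only through $\{t=-b\}$. Following $g'$-rays backwards defines a smooth map from the compact sphere bundle over $\mathcal D\cap\{t=-b\}$ to $S_-\times\mathbb S^2$. These spaces have the same dimension, so the map increases measure by at most a constant factor. Let $\Delta_{\rm tot}$ be the total increase of $x$ along a ray while it is in $\mathcal D$. Lemma 6.1(3) gives
$$
\operatorname{meas}\{\Delta_{\rm tot}\ge l\}\le Ce^{-l}\qquad(l\ge1) \tag{6.2}
$$
in $S_-\times\mathbb S^2$. In particular, the rays that stay in $\mathcal D$ in the future have measure zero. All remaining rays meet both $S_-$ and $S_+$. ∎

**Proof of (e).** The statements about $b$ hold because $g=g'$ for $T>b-3$.

Frequency ratios along $g'$-rays are uniformly bounded. Indeed, $d\log|\Xi|/dT$ is bounded, and it vanishes for $|T|\ge T_0$. So Lemma 6.1(1) gives $B_{\max}\le C_\varepsilon e^{\varepsilon\Delta_{\rm tot}}$. Also $B_{\max}=1$ outside the compact set of rays that meet $\mathcal A$. Taking $\varepsilon N<1$, we obtain the first bound in (1.1) from (6.2).

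If $o\in\mathcal H\setminus\mathcal D$, then by (B) no ray meets $\mathcal C'$ between $S_-$ and $o$. So $B(o,\cdot)\le C$.

If $o\in\mathcal D$, consider the directions at $o$ whose past rays stay in $\mathcal D$ while $x$ decreases by $l$. By Lemma 6.1(2) and (6.1), they have measure at most $Ce^{-9l/10}$, uniformly in $o$. Hence Lemma 6.1(1) gives
$$
\int_{\mathbb S^2}B(o,\theta)^N\,d\theta\le C_{\varepsilon,N}\sum_{l\ge0}e^{\varepsilon N(l+1)}e^{-9l/10}.
$$
The sum is finite when $\varepsilon N<\frac9{10}$. This proves (e) and completes the proof of the Theorem. ∎

## References

1. A. Bachelot, *Global properties of the wave equation on non-globally hyperbolic manifolds*, J. Math. Pures Appl. 81 (2002), 35–65.
2. C. Bär, N. Ginoux, F. Pfäffle, *Wave Equations on Lorentzian Manifolds and Quantization*, EMS, 2007.
3. P. Carinhas, *Cauchy problem for Gott spacetime*, arXiv:gr-qc/9507020.
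4. M. Dafermos, I. Rodnianski, *Lectures on black holes and linear waves*, arXiv:0811.0354.
5. J. J. Duistermaat, L. Hörmander, *Fourier integral operators II*, Acta Math. 128 (1972), 183–269.
6. J. L. Friedman, *The Cauchy problem on spacetimes that are not globally hyperbolic*, arXiv:gr-qc/0401004.
7. J. L. Friedman, M. S. Morris, *Existence and uniqueness theorems for massless fields on a class of spacetimes with closed timelike curves*, Comm. Math. Phys. 186 (1997), 495–529; arXiv:gr-qc/9411033.
8. J. L. Friedman, M. S. Morris, I. D. Novikov, F. Echeverria, G. Klinkhammer, K. S. Thorne, U. Yurtsever, *Cauchy problem in spacetimes with closed timelike curves*, Phys. Rev. D 42 (1990), 1915–1930.
9. S. W. Hawking, *Chronology protection conjecture*, Phys. Rev. D 46 (1992), 603–611.
10. L. Hörmander, *The Analysis of Linear Partial Differential Operators III, IV*, Springer, 1985.
11. K. Morgan, J. Wunsch, *Wave propagation on rotating cosmic string spacetimes*, arXiv:2210.10912.
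12. A. Ori, *A new time-machine model with compact vacuum core*, arXiv:gr-qc/0503077.
13. A. Vasy, *Microlocal analysis of asymptotically hyperbolic and Kerr–de Sitter spaces*, Invent. Math. 194 (2013), 381–513.
14. J. von Neumann, E. Wigner, *Über merkwürdige diskrete Eigenwerte*, Phys. Z. 30 (1929), 465–467.
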